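\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[super,sort&compress]{natbib}
\newcommand{\hC}{\hat{\chi}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MC}{\mathcal{C}}

\title{Bounds on integrals of the Wigner function:\\ convex regions in several degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Abstract}

For one degree of freedom, the integral of a Wigner function over a convex region can leave the interval $[0,1]$, but is known to stay between universal limits. We prove that no such limits exist for $n\geq4$ degrees of freedom. On the product of two light cones, which generalizes the infinite wedge, and on related hyperbolic regions, the integral is unbounded both above and below. It also reaches $\pm cR^{n-7/2}$ on convex bodies that are very close to a ball of radius $R$, in both position and curvature. For two or three degrees of freedom we prove instead a bound, independent of size, for all convex bodies with comparable principal curvatures. For such bodies the critical number of degrees of freedom is therefore exactly four.

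\section{INTRODUCTION}

The Wigner function\cite{Wigner} describes a quantum state by a real density on phase space. This density can be negative, so its integral over a region $S$, called a \emph{quasiprobability integral} (qpi), need not lie between $0$ and $1$. The infimum $L_S$ and supremum $U_S$ of the qpi over all states are the ends of the spectrum of the \emph{region operator}, the Weyl quantization of the characteristic function of $S$.\cite{Flandrin,BDW}

In the phase plane much is known about these bounds. After elliptical regions had been treated,\cite{Flandrin,BDW} Wood and Bracken\cite{WB} found the spectrum for regions bounded by hyperbolas. For the infinite wedge they obtained
\begin{equation}
L_S\approx-0.155939843,\qquad U_S\approx1.007679970. \label{wb}
\end{equation}
Flandrin's conjecture that $U_S\leq1$ for convex $S$ was rigorously disproved by Delourme, Duyckaerts and Lerner.\cite{DDL} Its weak form asks whether some larger constant serves for all convex regions. Lerner\cite{Lerner} gave a bound for polygons that grows with the number of sides. Bennett, Guti\'errez, Nakamura and Oliveira\cite{BGNO} gave one that grows like an arbitrarily small power of the area, and stated the problem in all dimensions. Very recently Trapasso\cite{Trapasso} settled the planar case: there is an absolute constant $C_0$ such that
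\begin{equation}
-C_0\leq L_S\leq U_S\leq C_0\quad\text{for every convex }S\subset\RR^2. \label{planar}
\end{equation}

Less is known for $n\geq2$ degrees of freedom. Lieb and Ostrover\cite{LO} showed that a Gaussian maximizes the qpi over a ball, so that $U_S<1$ there. Trapasso\cite{Trapasso} predicted that uniform bounds fail for $n\geq4$, from a heuristic argument about interfering coherent states, and deferred the question to later work.

In this paper we prove that prediction in two strong forms, and obtain uniform bounds for $n=2,3$. Write $x=(x_1,x')$ for a vector in $\RR^n$. Let $\MC(R,K)$ be the class of convex bodies in $\RR^{2n}$ with $C^2$ boundary whose principal radii of curvature all lie in $[R,KR]$. The results are as follows.
\begin{itemize}
\item[(I)] If $n\geq4$ and $k\geq0$, the convex hyperbolic region
\[
S_k=\{(q,p):\ q_1>\sqrt{k+|q'|^2},\ \ p_1>|p'|\}
\]
has $L_{S_k}=-\infty$ and $U_{S_k}=+\infty$.
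\item[(II)] If $n\geq4$, $K>1$ and $R$ is large, some $S\in\MC(R,K)$ has
\[
\min(U_S,-L_S)\geq c(n,K)\,R^{n-7/2}.
\]
\item[(III)] For all $R>0$ and $K\geq1$, every $S\in\MC(R,K)$ has
\[
\max(U_S,-L_S)\leq
\begin{cases}C(n,K),&n\leq3,\\ C(n,K)\,(1+R)^{n-3},&n\geq4.\end{cases}
\]
\end{itemize}
The proofs of (I) and (II) are independent of the planar theory. The proof of (III) uses (\ref{planar}) once.

We set $\hbar=1$ and write $\Gamma=\RR^{2n}$. States are normalized Schwartz functions, so every qpi converges absolutely. The notation $X\lesssim Y$ means $X\leq CY$. The positive constants $c$ and $C$ may depend on $n$, $k$ and $K$, but never on $R$.

\section{QUASIPROBABILITY INTEGRALS AND COHERENT STATES}

The Wigner function of a state $\psi$ and its qpi over $S\subset\Gamma$ are
\[
W_\psi(q,p)=\frac1{\pi^n}\int\overline{\psi}(q+y)\,\psi(q-y)\,e^{2ip\cdot y}dy,\qquad
Q_S[\psi]=\int_SW_\psi .
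\]
The Weyl quantization $\hat A$ of a bounded function $A$ on $\Gamma$ is defined, as a form on Schwartz functions, by $(\psi,\hat A\psi)=\int AW_\psi$. Thus $Q_S[\psi]=(\psi,\hC_S\psi)$ and $\|\hC_S\|=\max(U_S,-L_S)$. The configuration kernel of $\hC_S$ is the distribution
\begin{equation}
(2\pi)^{-n}\int\chi_S\big(\tfrac{x+y}2,p\big)\,e^{ip\cdot(x-y)}dp. \label{config}
\end{equation}
Affine canonical transformations of $\Gamma$ are implemented by unitary operators, and so preserve $L_S$ and $U_S$.\cite{Folland}

We also use the coherent states $\phi_z(x)=\pi^{-n/4}e^{-|x-q|^2/2+ip\cdot x}$, where $z=(q,p)$. Let $J(q,p)=(p,-q)$, and for a pair $z,w\in\Gamma$ put
\begin{equation}
m=\tfrac12(z+w),\qquad \zeta=J(z-w),\qquad dm\,d\zeta=dz\,dw. \label{mz}
\end{equation}
A Gaussian integration gives
\begin{equation}
\begin{split}
(\phi_z,\hat A\phi_w)&=e^{i\vartheta(z,w)}G_A(m,\zeta),\\
G_A(m,\zeta)&=\pi^{-n}\int_\Gamma A(m+y)\,e^{-|y|^2-i\zeta\cdot y}dy,
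\end{split}\label{gabor}
\end{equation}
with a real phase $\vartheta$ that does not depend on $A$. The coherent states resolve the identity:
\begin{equation}
(2\pi)^{-n}\int|\phi_z\rangle\langle\phi_z|\,dz=1. \label{res}
\end{equation}
Hence $(2\pi)^n\|\hat A\|$ is the norm of the integral operator on $L^2(\Gamma)$ with kernel $(\phi_z,\hat A\phi_w)$.

\section{HYPERBOLIC REGIONS WITH NO BOUNDS ON QPIS}

Our first example can be handled in configuration space. Let $n\geq2$, and put
\[
\Delta(x)=x_1^2-|x'|^2,\qquad \Omega_k=\{x:\ x_1>0,\ \Delta(x)>k\},
\]
so that $S_k=\Omega_k\times\Omega_0$. We compare $\hC_{S_k}$ with the orthogonal projection $P$ onto states with momentum in the light cone $\Omega_0$.

The kernel of $P$ is $E(x-y)$, where $E(x)=(2\pi)^{-n}\int_{\Omega_0}e^{ip\cdot x}dp$. By Lorentz invariance and homogeneity, $\int_{\Omega_0}e^{-p\cdot y}dp$ is a positive multiple of $\Delta(y)^{-n/2}$ for $y\in\Omega_0$. Continue analytically to $y=(\epsilon,0)-ix$ and let $\epsilon\downarrow0$. This shows that inside the cone the distribution $E$ is a smooth function of constant phase:
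\begin{equation}
E(x)=c_n\,i^n\,\Delta(x)^{-n/2},\qquad x\in\Omega_0,\quad c_n>0. \label{szego}
\end{equation}
By (\ref{config}), the kernel of $D=P-\hC_{S_k}$ is $E(x-y)$ when $(x+y)/2\notin\Omega_k$, and zero otherwise.

Fix a smooth normalized $\psi_1\geq0$, supported in $|y|\leq1$ and strictly positive on $|y|\leq\frac12$. Let $\psi_2\geq0$ be any smooth normalized function with compact support in
\[
V=\{x:\ x_1>1,\ \Delta(x)>a\},\qquad a=4k+2.
\]
Since $V\subset\Omega_k$ and $\Omega_k$ is convex, $(\psi_2,D\psi_2)=0$. Therefore
\begin{equation}
0\leq(\psi_2,\hC_{S_k}\psi_2)\leq1. \label{diag}
\end{equation}

For the off-diagonal element we use the identity
\begin{equation}
\Delta(x+y)+\Delta(x-y)=2\Delta(x)+2\Delta(y). \label{par}
\end{equation}
Suppose that $x\in V$, $|y|\leq1$ and $(x+y)/2\notin\Omega_k$. Then $x_1\pm y_1>0$ and $\Delta(x+y)\leq4k$, so (\ref{par}) gives $\Delta(x-y)\geq4k+2$. Thus $x-y\in\Omega_0$, and only the values (\ref{szego}) of $E$ occur:
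\begin{equation}
\begin{split}
|(\psi_2,D\psi_1)|&=c_n\int_V\psi_2(x)\,I(x)\,dx,\\
I(x)&=\int_{\Delta(x+y)\leq4k}\Delta(x-y)^{-n/2}\,\psi_1(y)\,dy.
\end{split}\label{I}
\end{equation}

The integrands are nonnegative, so we may discard any part of them. Take $x$ in the shell $a<\Delta(x)<a+1$, with $x_1$ large. Keep only those $y$ for which
\[
|y'|\leq\tfrac18,\qquad \sqrt{|x'+y'|^2-1}\leq x_1+y_1\leq|x'+y'|.
\]
For each such $y'$, the variable $y_1$ fills an interval of length $\gtrsim1/x_1$. As $x_1-|x'|=O(1/x_1)$, this interval lies in $[-\frac14,\frac14]$, and so $\psi_1(y)\gtrsim1$. Moreover $-1\leq\Delta(x+y)\leq0$, whence $\Delta(x-y)\leq2a+5$ by (\ref{par}). It follows that $I(x)\gtrsim1/x_1$.

The section of the shell at height $x_1$ has volume $\gtrsim x_1^{n-3}$. Hence
\begin{equation}
\int_VI(x)^2dx\gtrsim\int_C^\infty x_1^{n-5}dx_1, \label{div}
\end{equation}
which is infinite when $n\geq4$. In that case $\psi_2$ can be chosen to make (\ref{I}) as large as we please. Since $\|P\|=1$, the same is true of $|(\psi_2,\hC_{S_k}\psi_1)|$.

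The supports of $\psi_1$ and $\psi_2$ are disjoint, so $\psi=(\psi_1+e^{i\theta}\psi_2)/\sqrt2$ is a state. Its qpi is
\[
Q_{S_k}[\psi]=\tfrac12Q_{S_k}[\psi_1]+\tfrac12Q_{S_k}[\psi_2]
+\Re\{e^{-i\theta}(\psi_2,\hC_{S_k}\psi_1)\}.
\]
The first term is fixed and the second is bounded by (\ref{diag}). The third takes arbitrarily large values of either sign. This proves (I):
\begin{equation}
L_{S_k}=-\infty,\qquad U_{S_k}=+\infty\qquad(n\geq4,\ k\geq0). \label{resI}
\end{equation}

\subsection{THE LIGHT-CONE WEDGE}

The region $S_0=\Omega_0\times\Omega_0$ is invariant under the squeezing transformations $(q,p)\mapsto(\lambda q,p/\lambda)$ used by Wood and Bracken. For $n=1$ it is their infinite wedge. For $n=2$, rotating $q$ and $p$ through $\pi/4$ turns it into a product of two wedges. The region operator is then a tensor product, and (\ref{wb}) gives bounds of about $-0.1571$ and $1.0154$. For $n\geq4$, by (\ref{resI}), there are no bounds at all.

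Bounded examples follow. Let $B$ be the closure of the part of $S_0$ inside the unit ball. Since $S_0$ is a cone, dominated convergence gives $Q_{RB}[\psi]\to Q_{S_0}[\psi]$ for each state as $R\to\infty$. So for $n\geq4$ the dilates of this one convex body have $U_{RB}\to+\infty$ and $L_{RB}\to-\infty$.

\section{EXAMPLES CLOSE TO A BALL}

The regions $S_k$ have edges and flat directions, and one might suspect these of causing the divergence. We now show that neither is needed. We corrugate a sphere so that it follows the interference fringes of a superposition of coherent states. Such interference is the mechanism proposed by Trapasso.\cite{Trapasso} Comparing two convex sets that differ by many small boundary pieces is a device of Schmidt\cite{Schmidt} in discrepancy theory.

Let $n\geq4$ and let $R$ be large. Let $\Lambda$ consist of the points $m\in\mathbb{Z}^{2n}$ whose centred unit cubes meet the set $\{z:R\leq|z|\leq R+1,\ q_1\geq0.9R\}$. Their number is $N\lesssim R^{2n-1}$. Define
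\[
\Phi=N^{-1/2}\sum_{m\in\Lambda}e^{i\alpha_m}\phi_{2m}.
\]
Because $|(\phi_{2m},\phi_{2m'})|=e^{-|m-m'|^2}$, we have $\|\Phi\|\lesssim1$ for all phases $\alpha_m$. By (\ref{gabor}), for any region $S$,
\begin{equation}
\begin{split}
\Re(\Phi,\hC_S\phi_0)&=\pi^{-n}N^{-1/2}\int_Sg,\\
g(z)&=\sum_{m\in\Lambda}e^{-|z-m|^2}\cos(2Jm\cdot z+\theta_m),
\end{split}\label{fringe}
\end{equation}
where the $\theta_m$ can be given any values by adjusting the $\alpha_m$. On all of $\Gamma$ we have $|g|\lesssim1$, $|\nabla g|\lesssim R$ and $|\nabla^2g|\lesssim R^2$.

Fix a small $\epsilon>0$ and set
\[
h(z)=\frac{|z|^2-R^2}{2R},\qquad \delta=\epsilon R^{-3},\qquad
S^\pm=\{z:\ h(z)\leq\pm\delta g(z)\}.
\]
The Hessian of $h\mp\delta g$ is $R^{-1}(1+O(\epsilon))$ everywhere, and its gradient has length $1+O(\epsilon)$ on $\partial S^\pm$. Hence $S^\pm$ are convex bodies with real-analytic boundaries. These boundaries lie within $O(\epsilon R^{-3})$ of the sphere $|z|=R$, and their radii of curvature are $R(1+O(\epsilon))$. Treating the sets $g>0$ and $g<0$ separately, we find
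\begin{equation}
\int_{S^+}g-\int_{S^-}g=\int_{|h|\leq\delta|g|}|g|. \label{gain}
\end{equation}

To make the right side large, take the $\theta_m$ independent and uniformly distributed. Put $\gamma=\frac12e^{-n/2}$ and
\[
\Sigma=\{z:\ 0\leq h(z)\leq\delta\gamma,\ q_1\geq0.9R\},\qquad |\Sigma|\gtrsim\delta R^{2n-1}.
\]
At each $z\in\Sigma$ some term of $g$ has amplitude at least $2\gamma$. With probability at least $\frac13$, its cosine has modulus at least $\frac12$ and agrees in sign with the sum of the other terms. In that event $|g(z)|\geq\gamma$. The mean of (\ref{gain}) is therefore at least $\gamma|\Sigma|/3$. So there are phases for which one of $S^\pm$, which we call $S$, satisfies
\begin{equation}
\Big|\int_Sg\,\Big|\gtrsim\epsilon R^{2n-4},\qquad
|\Re(\Phi,\hC_S\phi_0)|\gtrsim\epsilon R^{n-7/2}. \label{off}
\end{equation}

The diagonal elements stay bounded. Clearly $0\leq(\phi_0,\hC_S\phi_0)\leq1$. The midpoint $m+m'$ of any two centres in $\Phi$ is at distance at least $R/2$ from $S$, so (\ref{gabor}) gives $|(\Phi,\hC_S\Phi)|\lesssim Ne^{-cR^2}$. Normalizing $\phi_0\pm\Phi$, we conclude that for large $R$
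\begin{equation}
U_S\gtrsim\epsilon R^{n-7/2},\qquad -L_S\gtrsim\epsilon R^{n-7/2}. \label{resII}
\end{equation}
Replacing $R$ by $\sqrt K R$, with $\epsilon$ small in terms of $K$, puts $S$ in $\MC(R,K)$ and proves (II).

Thus the bound of Lieb and Ostrover is unstable under very small changes of the ball. Since (\ref{resII}) grows like a positive power of the volume, the planar bound with an arbitrarily small power loss\cite{BGNO} also has no analogue for $n\geq4$.

\subsection{POLYTOPES}

Fix $\epsilon$, and choose $O((R^2/\beta)^{2n-1})$ points on $\partial S$ such that every boundary point is within $\beta/R$ of one of them. The curvatures are $O(1/R)$, so the tangent hyperplanes at these points enclose a polytope lying within $O(\beta^2R^{-3})$ of $S$. Passing to this polytope changes $\int_Sg$ by $O(\beta^2R^{2n-4})$. For a small fixed $\beta$, (\ref{off}) and (\ref{resII}) remain true. Hence, for $n\geq4$ and all large $M$, some convex polytope with at most $M$ facets has
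\[
\min(U,-L)\gtrsim M^{(2n-7)/(8n-4)}.
\]

\section{UNIFORM BOUNDS FOR TWO AND THREE DEGREES OF FREEDOM}

We now show that, for $n\leq3$, no body in $\MC(R,K)$ can behave in this way. Let $S\in\MC(R,K)$. By (\ref{planar}) we may take $n\geq2$. We may also take $R$ large, since $|W_\psi|\leq\pi^{-n}$ gives $\|\hC_S\|\leq\pi^{-n}|S|$.

Let $\nu(x)$ be the outer unit normal at $x\in\partial S$. By Blaschke's rolling theorem,\cite{Schneider} $S$ contains the ball of radius $R$ centred at $x-R\nu$, and lies in the ball of radius $KR$ centred at $x-KR\nu$. For boundary points $x,\tilde x$ with normals $\nu,\tilde\nu$, it follows that
\begin{equation}
\nu\cdot(x-\tilde x)\geq\frac{|x-\tilde x|^2}{2KR},\qquad
|\nu-\tilde\nu|\leq\frac{|x-\tilde x|}R. \label{roll}
\end{equation}
The first inequality restates the outer inclusion. For the second, $\tilde x-R\tilde\nu+R\nu\in S$ gives $\nu\cdot(x-\tilde x)\geq\frac R2|\nu-\tilde\nu|^2$, and we add the same inequality with the points exchanged.

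Given $(m,\zeta)$, let $x$ be the boundary point nearest to $m$, which is unique for almost every $m$. We call $x$ the \emph{foot}, and write
\[
m=x+s\nu,\qquad \zeta=t\nu+\xi,\qquad \nu=\nu(x),\quad \xi\perp\nu.
\]
Let $G=G_{\chi_S}$, and let $G^0$ be the result of replacing $S$ by its tangent half-space at the foot:
\begin{equation}
G^0=\pi^{-n}\!\int_{\nu\cdot y\leq-s}\!e^{-|y|^2-i\zeta\cdot y}dy
=\frac{e^{-|\xi|^2/4}}{\sqrt\pi}\int_{-\infty}^{-s}e^{-v^2-itv}dv. \label{G0}
\end{equation}
Integrating by parts, after subtracting the integral over the whole line if $s<0$, we obtain
\begin{equation}
|G^0|\lesssim e^{-|\zeta|^2/4}+\frac{e^{-s^2-|\xi|^2/4}}{1+|t|}. \label{G0b}
\end{equation}

For a function $F(m,\zeta)$, let $[F]$ be the norm of the operator on $L^2(\Gamma)$ whose kernel, through (\ref{mz}), is $|F|$. This norm is monotone in $|F|$ and unchanged by translations of $m$. The Hilbert--Schmidt bound and Schur's test give
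\begin{equation}
[F]\leq\|F\|_{L^2},\qquad [F]\leq\int\sup_m|F(m,\zeta)|\,d\zeta. \label{schur}
\end{equation}
Put $\rho=\sqrt R$. In the Appendix we prove that
\begin{equation}
[G-G^0]\lesssim1+R^{n-3},\qquad [\,G^0\chi_{\{|\zeta|\geq\rho\}}]\lesssim1. \label{key}
\end{equation}

Tile $\Gamma$ by cubes of side $\rho$, and split the kernel $(\phi_z,\hC_S\phi_w)$ into the corresponding blocks. On pairs of cubes that do not touch we have $|\zeta|\geq\rho$. By (\ref{key}), all these blocks together have norm $\lesssim1+R^{n-3}$. At most $3^{2n}$ other blocks lie in any row or column, so it is enough to bound each of them separately. On such a block, $|\zeta|\lesssim\rho$ and $m$ ranges over a set of diameter $O(\rho)$.

If $|s|\geq\rho$ throughout the block, the bound follows from (\ref{G0b})--(\ref{key}). Otherwise some boundary point lies within $O(\rho)$ of every $m$. Apply a translation and a rotation commuting with $J$, both of which permute the coherent states up to phases. We may then suppose that this point is the origin, and that its normal $\nu_0$ points along the $p_1$ axis.

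We compare $\chi_S$ with an average over the other $n-1$ degrees of freedom. Identify $\RR^{2n-2}$ with the subspace $q_1=p_1=0$, and set
\[
A(z)=\int_{\RR^{2n-2}}\chi_S(z+b)\,d\mu(b),\qquad d\mu(b)=\pi^{1-n}e^{-|b|^2}db.
\]
Let $S(b)$ be the section of $S$ by the $(q_1,p_1)$ plane through $b$. A translate of the Gaussian in $\mu$ is the Wigner function of a coherent state, so
\[
\hat A=(2\pi)^{1-n}\int\hC_{S(b)}\otimes|\phi_b\rangle\langle\phi_b|\,db.
\]
Each $S(b)$ is a planar convex set. Hence (\ref{planar}) and (\ref{res}) give $\|\hat A\|\leq C_0$, and every block of the kernel of $\hat A$ has norm $\lesssim1$.

It remains to bound $G_A-G$ on the block, where $G_A(m,\zeta)=\int G(m+b,\zeta)\,d\mu(b)$. By (\ref{key}) and translation invariance, we may replace $G$ by $G^0$ in both terms at a cost $\lesssim1+R^{n-3}$. The range $|b|>\rho$ then contributes $O(e^{-R/2})$ pointwise, which is negligible by (\ref{schur}).

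For $|b|\leq\rho$, the segment $m+\lambda b$, $0\leq\lambda\leq1$, stays within $O(\rho)$ of the origin. There the foot is a $C^1$ function of the point with bounded derivative, and $|\nu-\nu_0|\lesssim1/\rho$. Since $b\perp\nu_0$, the derivatives with respect to $\lambda$ satisfy
\[
|\dot s|=|\nu\cdot b|\lesssim|b|/\rho,\qquad |\dot\nu|\lesssim|b|/R.
\]
Differentiating the first integral in (\ref{G0}) gives a Gaussian integral over the hyperplane $\nu\cdot y=-s$, with the extra factor $-(\dot s+\dot\nu\cdot y)$. As $\dot\nu\perp\nu$, its modulus is $\lesssim(|\dot s|+|\dot\nu||\xi|)e^{-|\xi|^2/4}$. Also $\xi=\xi_0+O(1)$, where $\xi_0$ is the part of $\zeta$ orthogonal to $\nu_0$. Therefore
\[
|G^0(m+b,\zeta)-G^0(m,\zeta)|\lesssim\frac{|b|}\rho\,e^{-c|\xi_0|^2}.
\]
The integral of the right side over $|\zeta|\lesssim\rho$ is $O(|b|)$, and $\int|b|\,d\mu\lesssim1$. Schur's test (\ref{schur}) completes the estimate of the block. Thus, for large $R$,
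\begin{equation}
\|\hC_S\|\lesssim1+R^{n-3}, \label{resIII}
\end{equation}
which proves (III).

\section{CONCLUSION}

In the plane, hyperbolic regions show that a qpi can exceed the classical limits by a modest amount. With four or more degrees of freedom their counterparts admit no limits at all, and the weak form of Flandrin's conjecture is false.

For bodies with comparable curvatures the threshold is now known exactly. Given $K>1$, results (II) and (III) show that qpis over the classes $\MC(R,K)$ are bounded independently of $R$ if and only if $n\leq3$. Restoring Planck's constant amounts to a dilation by $\hbar^{-1/2}$. So for $n\leq3$, qpis over any fixed $C^2$ convex body of positive curvature remain bounded in the classical limit.

Two questions are left open. We have not decided whether a uniform bound holds for \emph{all} convex regions when $n=2$ or $3$; the convergence of the last integral in (\ref{div}) shows only that our trial states give no counterexample there. For $n\geq4$, the growth exponent in $\MC(R,K)$ has been located only between $n-\frac72$ and $n-3$.

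\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
\section*{APPENDIX}

Here we prove (\ref{key}). Write $\sigma=1+|s|+|\xi|$. On $|s|\leq R/4$, the measure $dm$ is comparable to $ds$ times surface measure on $\partial S$. The total area of $\partial S$ is $O(R^{2n-1})$.

\medskip\noindent\emph{An estimate at a single scale.}
Let $T\geq\tau\geq1$ and $\ell=\tau R/T$. Let $\mathcal I$ be $[T,2T]$ or $[-2T,-T]$. When $T=\sqrt{\tau R}$, so that $\ell=T$, we also allow $\mathcal I=[-T,T]$. Let $\mathcal E$ be the set of pairs $(z,w)$ with $|s|\leq R/4$, $\sigma\leq2\tau$ and $t\in\mathcal I$. We claim that every $F$ supported in $\mathcal E$ satisfies
\begin{equation}
[F]^2\lesssim\ell\,\min(\tau,\ell)^{2n-2}\sup_{x\in\partial S}\iint_{|s|\leq R/4}|F(x+s\nu,\zeta)|^2\,ds\,d\zeta. \label{block}
\end{equation}

The geometric step is a quantitative form of the fact that the rays $x+tJ\nu(x)$, $t>0$, do not meet, which underlies outer billiards.\cite{Tab} For $(z,w)\in\mathcal E$, the points $z$ and $w$ lie within $2\tau$ of $x-\frac t2J\nu$ and $x+\frac t2J\nu$ respectively. So if two pairs in $\mathcal E$ share their first member or their second member, their feet obey
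\begin{equation}
x-\tilde x=\pm\tfrac12J(t\nu-\tilde t\tilde\nu)+e,\qquad|e|\leq4\tau. \label{share}
\end{equation}
If $\mathcal I=[-T,T]$, this gives $|x-\tilde x|\leq5\ell$. Otherwise $t$ and $\tilde t$ have the same sign. Taking the scalar product of (\ref{share}) with $J(x-\tilde x)$ and using (\ref{roll}), we then find
\[
\frac{T|x-\tilde x|^2}{KR}\leq|(t\nu-\tilde t\tilde\nu)\cdot(x-\tilde x)|\leq8\tau|x-\tilde x|.
\]
In both cases $|x-\tilde x|\lesssim\ell$, and hence $T|\nu-\tilde\nu|\lesssim\tau$.

Now regard $F$ as a function of $(z,w)$. The Cauchy--Schwarz inequality gives
\[
\Big|\int|F(z,w)|f(w)\,dw\Big|^2\leq\int|F(z,w)|^2dw\int_{(z,w_0)\in\mathcal E}|f(w_0)|^2dw_0.
\]
Integrating over $z$, we obtain
\begin{equation}
[F]^2\leq\sup_{w_0}\iint_{(z,w_0)\in\mathcal E}|F(z,w)|^2\,dz\,dw. \label{cs}
\end{equation}
Fix $w_0$ and one pair $(z_0,w_0)\in\mathcal E$, with foot $x_0$. Every pair contributing to (\ref{cs}) is joined to it by the chain $(z_0,w_0)$, $(z,w_0)$, $(z,w)$. Apply (\ref{share}) and its consequences to both links. The foot of $(z,w)$ then lies within $O(\ell)$ of $x_0$, and within $O(\tau)$ of the line $x_0+\RR J\nu(x_0)$.

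All these feet therefore lie in a box with one side $O(\ell)$ and $2n-1$ sides $O(\min(\tau,\ell))$. By convexity, the part of $\partial S$ in this box has area at most the surface area of the box, which is $O(\ell\min(\tau,\ell)^{2n-2})$. This proves (\ref{block}).

\medskip\noindent\emph{The first estimate in (\ref{key}).}
Fix $x\in\partial S$. For $u\perp\nu$, $|u|\leq R/2$ and $|v|\leq R$, the point $x+u-v\nu$ lies in $S$ exactly when $v\geq r(u)$, for a $C^2$ function $r$. The inner ball, (\ref{roll}) and the curvature bound give
\[
0\leq r\leq|u|^2/R,\qquad|\nabla r|\lesssim|u|/R,\qquad|\nabla^2r|\lesssim1/R.
\]
Let $\eta$ be a smooth radial cutoff, equal to $1$ on $|u|\leq\frac14$ and supported in $|u|<\frac12$. Set $G^1=0$ for $|s|>R/4$. For $|s|\leq R/4$, set
\begin{align*}
G^1&=-\pi^{-n}e^{its}\int_{u\perp\nu}e^{-i\xi\cdot u}B(u)\,du,\\
B(u)&=\eta(u/R)\,e^{-|u|^2}\int_0^{r(u)}e^{-(s+v)^2+itv}dv.
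\end{align*}
This accounts for the layer between $\partial S$ and its tangent hyperplane.

For each $m$, the remainder $G-G^0-G^1$ is the transform (\ref{gabor}) of a bounded function that vanishes within distance $\max(R/4,|s|)$ of $m$. By Plancherel's theorem its squared $L^2$ norm in $\zeta$ is $\lesssim e^{-\max(R/4,|s|)^2}$. Integrating over $m$ and using (\ref{schur}) gives $[G-G^0-G^1]\lesssim1$.

We turn to $G^1$. In $B$ we have $0\leq v\leq|u|/2$, so $|u|^2+(s+v)^2\geq c(|u|^2+s^2)$. Denote the inner integrand by $\omega(v)$. The inner integral has gradient $\omega(r)\nabla r$ and Hessian $\omega(r)\nabla^2r+\omega'(r)\nabla r\otimes\nabla r$. Hence
\[
|\partial_u^\alpha B|\lesssim R^{-2}\max(R,|t|)\,e^{-c(|u|^2+s^2)},\qquad|\alpha|\leq2.
\]
Integration by parts in $v$ also gives $|B|\lesssim|t|^{-1}e^{-c(|u|^2+s^2)}$. By Plancherel's theorem in $u$, for every $x$ and $t$,
\begin{align}
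\iint\sigma^4|G^1|^2\,ds\,d\xi&\lesssim R^{-4}\max(R,|t|)^2, \label{Pa}\\
\iint|G^1|^2\,ds\,d\xi&\lesssim t^{-2}. \label{Pb}
\end{align}
We cut $G^1$ into pieces $F$, in three ranges.

(a) \emph{The range $|t|\leq R$, $\sigma\leq R$.} For each $\tau=1,2,4,\ldots\leq R$, take $\tau\leq\sigma<2\tau$. Put $T_0=\sqrt{\tau R}$, and cover the values of $t$ by $[-T_0,T_0]$ and the intervals $\pm[T,2T]$ with $T=T_0,2T_0,4T_0,\ldots\leq R$. There are $O(\log(2R/\tau))$ intervals. For each piece, (\ref{block}) and (\ref{Pa}) give
\[
[F]^2\lesssim\frac{\tau R}T\,\tau^{2n-2}\cdot\frac T{R^2\tau^4}=\frac{\tau^{2n-5}}R.
\]

(b) \emph{The range $|t|>R$, $\sigma\leq|t|/2$.} Use the intervals $\pm[T,2T]$ with $T=R,2R,4R,\ldots$, and put $\tau=\ell T/R$ for $\ell=1,2,4,\ldots\leq R$. For $\ell=1$, take $\sigma<2\tau$ and use (\ref{Pb}). For $\ell\geq2$, take $\tau\leq\sigma<2\tau$ and use (\ref{Pa}). In both cases (\ref{block}) gives
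\[
[F]^2\lesssim\ell^{2n-1}\cdot\frac1{T\ell^4}=\frac{\ell^{2n-5}}T.
\]

(c) \emph{The remaining range.} Here $\sigma\geq\frac12\max(R,|t|)$, so (\ref{schur}) and (\ref{Pa}) give
\[
[F]^2\lesssim R^{2n-1}\int R^{-4}\max(R,|t|)^{-2}dt\lesssim R^{2n-6}.
\]

We add the norms of the pieces, summing first over $T$. The result is
\[
[G^1]\lesssim R^{n-3}+R^{-1/2}\sum_{1\leq2^j\leq R}2^{j(n-5/2)}\log\frac{2R}{2^j}.
\]
The second term is $O(R^{n-3})$ if $n\geq3$, and $O(R^{-1/2}\log R)$ if $n=2$. This proves the first estimate.

\medskip\noindent\emph{The second estimate in (\ref{key}).}
Schur's test bounds the contribution of the first term in (\ref{G0b}). When $|\zeta|\geq\rho$ we have $\rho+|t|\lesssim(1+|t|)(1+|\xi|)$, so the second term is $\lesssim e^{-c\sigma^2}/(\rho+|t|)$. The part of this function with $\sigma>R/4$ has $L^2$ norm $O(1)$.

Cut the rest as in (a), but with no upper limit on $T$. For each piece the integral in (\ref{block}) is $\lesssim e^{-c\tau^2}/T$, where powers of $\tau$ are absorbed in the exponential. This includes the central interval, because $1/\rho=\sqrt\tau/T_0$. Hence
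\[
[F]\lesssim e^{-c\tau^2}\sqrt R\,/\,T.
\]
The sum over $T=T_0,2T_0,\ldots$ and over $\tau$ is $O(1)$, which completes the proof.

\end{document}
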